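# Small-scale asymptotics of chaotically advected chemical fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the structure functions of a decaying substance fed by a steady source and stirred by a smooth, time-periodic, incompressible two-dimensional flow. Their anomalous exponents $\zeta_q$ have been predicted from the statistics of finite-time Lyapunov exponents. We prove an asymptotic formula for the structure functions themselves, with no assumption of hyperbolicity or mixing. For every Lipschitz source and every order with $\zeta_q<q$, either $S_q(r)=r^{\zeta_q}(\ln 1/r)^\nu[A(\ln 1/r)+o(1)]$, with $\nu$ an integer and $A$ almost periodic and bounded away from zero, or $S_q$ is smaller by a power of $r$. Outside a countable set of decay rates, the second alternative is removed by almost every perturbation of four Fourier coefficients of the source.

## I. Introduction

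A substance that is fed into a stirred fluid and then decays keeps a fading record of the path of each fluid element. Trace gases, plankton and temperature anomalies all behave in this way. If the paths are chaotic, nearby elements have different pasts, and the concentration breaks into filaments even though the velocity and the source vary only on large scales. The usual measure of this roughness is the structure function $S_q(r)$, the mean $q$th power of the concentration difference across a distance $r$.

Neufeld, López, Hernández-García and Tél [1], following [2], predicted that $S_q(r)\sim r^{\zeta_q}$ with

$$\zeta_q=\min\Big\{q,\ \min_{\lambda>0}\frac{qb+G(\lambda)}{\lambda}\Big\}.\tag{1.1}$$

Here $b$ is the decay rate and $G$ is the rate function of the finite-time Lyapunov exponents. They argued from a hyperbolic picture of the flow and tested the formula numerically. Chertkov had solved the problem for velocities that are white in time [3], and Nam *et al.* obtained the corresponding power spectrum [4]. The formula was later carried over to interacting species and to vorticity with drag [5].

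The rigorous literature concerns more special situations. Over uniformly hyperbolic maps, such a field is either regular or has a fractal graph of computable dimension [6]. Without decay, a cumulative Batchelor law has been proved for random flows [7] and for one uniformly hyperbolic deterministic flow [8]. A typical smooth flow, however, has islands and folded material lines.

Even where it is correct, (1.1) only describes $\ln S_q/\ln r$. It allows prefactors such as $\exp\sqrt{\ln(1/r)}$, and it does not say which sources obey it. In this paper we determine the form of the prefactor for an arbitrary smooth time-periodic flow on the two-torus. Whenever $\zeta_q<q$, we prove that

$$S_q(r)=r^{\zeta_q}\,(\ln 1/r)^{\nu}\,\big[A(\ln 1/r)+o(1)\big],\qquad r\to0,\tag{1.2}$$

unless $S_q$ is smaller by a power of $r$. The function $A$ is almost periodic and bounded away from zero. We also show that the exceptions are rare.

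Several ingredients are borrowed. The control of high derivatives at small scales is Yomdin's idea [9], which has been used for volume growth [10] and refined for curves by Burguet [11]. Our estimate for folds plays the role of the strong positive recurrence of Buzzi, Crovisier and Sarig [12], which concerns invariant measures. Norms that compare nearby curves come from the spectral theory of hyperbolic maps [13], and reading asymptotics from poles is standard in fractal renewal theory [14]. The new step is to close these estimates, without hyperbolicity, into a Fredholm equation for the Mellin transform of $S_q$.

Section II sets up the problem. Section III cuts a stretched material line into pieces, and Sec. IV compares the pieces of two nearby lines. Section V derives (1.2), and Sec. VI deals with the exceptional sources. We end with a summary and discussion.

## II. The filamental field

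As in [1], we neglect diffusion and consider

$$\partial_tC+\mathbf v\cdot\nabla C=S(\mathbf x)-bC,\qquad b>0,\tag{2.1}$$

on the unit torus. The velocity is divergence-free, measurable and 1-periodic in time, and bounded together with each of its spatial derivatives. This includes the alternating shear flow of [1]. The source $S$ is Lipschitz.

Let $X_t\mathbf x$ be the position at time $-t$ of the particle found at $\mathbf x$ at time $0$. Then $g=X_1$ is a smooth area-preserving diffeomorphism, which we lift to the plane when convenient. At integer times the field converges to

$$C(\mathbf x)=\int_0^\infty e^{-bt}S(X_t\mathbf x)\,dt .\tag{2.2}$$

For each $n$ it satisfies

$$C=F_n+e^{-bn}\,C\circ g^n,\qquad F_n\ \text{Lipschitz}.\tag{2.3}$$

Fix $L\ge e$ with $\|Dg^{\pm1}\|\le L-1$, and put $R=\ln L$. By (2.2), $C$ is Hölder continuous with exponent $\alpha=\min\{1/2,b/2R\}$.

For $q>0$ we define

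$$S_q(r)=\big\langle|C(\mathbf x+r\mathbf e)-C(\mathbf x)|^q\big\rangle,$$

averaging over positions $\mathbf x$ and unit vectors $\mathbf e$. Write $\bar q=\max\{q,1\}$. The triangle inequality gives

$$S_q(r')\le2^{q+1}S_q(r)\quad(r'\le2r),\tag{2.4}$$

$$|S_q(r)^{1/\bar q}-S_q(r')^{1/\bar q}|\le S_q(|r-r'|)^{1/\bar q}.\tag{2.5}$$

For (2.4), write $r'\mathbf e$ as the sum of two rotated copies of $r\mathbf e$.

Stretching is described by the generalized Lyapunov exponent

$$\Lambda(p)=\limsup_{n\to\infty}\frac1n\ln\int\|Dg^n\|^p\,d\mathbf x .$$

It is convex and nondecreasing, with $0\le\Lambda(p)\le pR$. If $q\ge1$ and $\Lambda(q)<qb$, then (2.2) gives $\nabla C\in L^q$, and $S_q/r^q$ simply converges. We study the filamental range $\Lambda(q)>qb$. There the equation

$$\Lambda(\zeta)=qb\tag{2.6}$$

has a unique root $\zeta=\zeta_q\in(0,q)$, continuous in $q$ and $b$. When the finite-time exponents obey a large-deviation principle, $\Lambda(p)=\max_\lambda[p\lambda-G(\lambda)]$ and (2.6) is the same as (1.1). We do not need $G$ to exist.

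## III. Stretching of material lines

In this section and the next, fix $p>0$ with $\Lambda:=\Lambda(p)>0$. Take an integer $k\ge4$ and a small $\epsilon=\epsilon(k)<1/4$. Let $\mathcal X$ be the family of $C^k$ curves $\sigma:[-3,3]\to\mathbb R^2$ whose derivatives of orders $1,\dots,k$ are bounded by $\epsilon$. Lattice translates are identified. The speed may vanish, so folded curves are included. Put

$$W_n=\sup_{\sigma\in\mathcal X}\int_{-2}^2|(g^n\sigma)'|^p\,dt,\qquad \Lambda_k=\limsup_{n\to\infty}\frac1n\ln W_n .$$

Averaging over straight segments shows that $\Lambda_k\ge\Lambda$.

Below, $n$ is large depending on $k$. Constants $c$ do not depend on $n$ or on the curve, while constants $c_n$ may depend on $n$. We often use the interpolation inequality $\|\phi^{(i)}\|_\infty\le c\|\phi\|_\infty^{1-i/j}\|\phi\|_{C^j}^{i/j}$ on an interval.

**The local scale.** For $|t|\le3/2$, let $\ell_n(t)$ be the largest $\ell\le1/2$ such that

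$$\ell\,|(g^j\sigma)'|\le\epsilon\quad\text{on }[t-\ell,t+\ell]\text{ for all }0\le j\le n.\tag{3.1}$$

This function is 1-Lipschitz in $t$, with $\ell_0=1/2$ and $L^{-m}\ell_n\le\ell_{n+m}\le\ell_n$.

Put $\gamma_j(u)=g^j\sigma(t+\ell_n(t)u)$ for $|u|\le1$, and $B_j=\max\{1,\|\gamma_j^{(k)}\|_\infty/\epsilon\}$. Since $|\gamma_j'|\le\epsilon$, interpolation gives $|\gamma_j^{(i)}|\le c\epsilon B_j^{(i-1)/(k-1)}$. In the chain rule for $\gamma_{j+1}^{(k)}$, every term other than $Dg\,\gamma_j^{(k)}$ contains at least two derivatives of $\gamma_j$ as factors, and is therefore at most $c\epsilon^2B_j$. For small $\epsilon$ we get $B_{j+1}\le LB_j$, with $B_0=1$. Hence

$$|\gamma_j^{(i)}|\le\epsilon M^{i-1}\quad(1\le i\le k,\ j\le n),\qquad M=L^{2n/k}.\tag{3.2}$$

We take $\epsilon$ small enough that this argument also works with $2\epsilon$ in (3.1) and (3.2).

**Counting.** If $\ell=\ell_n(t)<1/2$, maximality gives $|\gamma_j'|=\epsilon$ somewhere, for some $j\le n$. By (3.2), $\gamma_j'$ stays within $\epsilon/2$ of that vector on an interval of length $1/2M$. Thus

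$$\ell^{-p}\le\frac{cM}{\ell}\sum_{j\le n}\int_{|t'-t|\le\ell}|(g^j\sigma)'(t')|^p\,dt' .$$

Integrate over $t$. For fixed $t'$ we have $1/\ell\le\min\{2L^n,|t-t'|^{-1}\}$, whose integral is at most $cn$. Since a power of $M$ absorbs subexponential factors,

$$K_n:=\int_{-3/2}^{3/2}\ell_n^{-p}\,dt\le M^2e^{n\Lambda_k}.\tag{3.3}$$

Now set

$$\delta=\Lambda/(8pR),\qquad m=\lfloor\delta n\rfloor,\qquad D_m=\max_{j\le m}\sup\|Dg^j\| .$$

On a segment through the point and direction that realize $D_m$, we have $\ell_m\le2/D_m$ for $|t|\le1/D_m$. Applying (3.3) at time $m$ gives

$$D_m^{(p-1)_+}\le M^3e^{m\Lambda_k}.\tag{3.4}$$

**Folds.** Call $t$ *slow* if $|(g^n\sigma)'(t)|<\epsilon L^m$. Let $B$ be the set of $t\in[-3/2,3/2]$ that have a slow point within distance $\ell_n(t)/2$. We show that $B$ contributes exponentially less than the bound (3.3).

Points where $\ell_{n-m}\ge L^{-3m}$ contribute at most $3L^{4pm}\le3e^{n\Lambda/2}$. Cover the remaining points by intervals $I$, centered at such points $t_0$, of radius $\ell/4$ with $\ell=\ell_{n-m}(t_0)<L^{-3m}$. We may arrange that no point lies in more than two intervals, so that $\sum_I\ell^{1-p}\le cK_{n-m}$.

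Fix one interval. Write $t=t_0+\ell u$, $\gamma(u)=g^{n-m}\sigma(t)$ and $\lambda(u)=\ell_n(t)/\ell$. On $I$ we have $|u|\le1/4$ and $\lambda\le5/4$. The slow points attached to $B\cap I$ therefore lie in $|u|\le7/8$, and at them $|\gamma'|\le\epsilon L^{-m}$. Definition (3.1) gives, for $\mu\le1/2$,

$$\mu D_m|\gamma'|\le\epsilon\ \text{ on }[u-\mu,u+\mu]\quad\Longrightarrow\quad\lambda(u)\ge\mu.\tag{3.5}$$

This yields two lower bounds for $\lambda$ on $B\cap I$.

First, take $\mu=\frac12(MD_m)^{-1/2}$. If $\lambda(u)<\mu$, all of $[u-\mu,u+\mu]$ is within $2\mu$ of a slow point. By (3.2), $|\gamma'|\le\epsilon(L^{-m}+2\mu M)$ there, and (3.5) gives a contradiction. So

$$\lambda\ge\tfrac12(MD_m)^{-1/2}.$$

Second, split $[-1,1]$ into at most $3M^2$ intervals of length at most $M^{-2}$. On each, $\gamma'$ differs from a Taylor polynomial $P$ of degree $k-2$ by at most $\epsilon M^{1-k}\le\epsilon L^{-m}$. The sets $\{|P|\le2\epsilon L^{-m}\}$ form at most $cM^2$ closed intervals. These contain the slow points, and $|\gamma'|\le3\epsilon L^{-m}$ on them. If $\mathcal E$ is the set of their endpoints, then

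$$\lambda(u)\ge\operatorname{dist}(u,\mathcal E).$$

Inside these intervals this follows from (3.5). Outside them it follows from the definition of $B$.

Together the two bounds give $\int_{B\cap I}du/\lambda\le cnM^2$. The first also gives $\lambda^{1-p}\le c(MD_m)^{(p-1)_+/2}$. Summing $\ell^{1-p}\int_{B\cap I}\lambda^{-p}du$ over $I$ and using (3.3) and (3.4), we find

$$\int_B\ell_n^{-p}\,dt\le M^{p+6}e^{(n-m/2)\Lambda_k}.\tag{3.6}$$

The square root in the first bound is the source of this gain.

**Pieces.** Cover $[-1,1]$ by nodes $t_{i+1}=t_i+h_i/2$, where $h_i=\ell_n(t_i)/M$. Consecutive spacings are nearly equal. Let $\chi_i$ be the piecewise linear hat functions on these nodes, so that $\sum\chi_i=1$ on $[-1,1]$. Define

$$\sigma_i(u)=g^n\sigma(t_i+h_iu),\qquad\bar\chi_i(u)=\chi_i(t_i+h_iu).$$

By (3.2), the derivatives of $\sigma_i$ are at most $\epsilon/M$ on $[-4,4]$, so $\sigma_i\in\mathcal X$. Each $\bar\chi_i$ is 3-Lipschitz and supported in $[-2/3,2/3]$. Also $L^{-2n}\le h_i\le1$ and $\sum h_i\le5$.

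Call a piece *bad* if there is a slow point with $|t-t_i|\le4h_i$, and *good* otherwise. A bad piece has $[t_i,t_{i+1}]\subset B$. A good piece has

$$|\sigma_i'|\ge\epsilon h_iL^m\quad\text{on }[-4,4].\tag{3.7}$$

We have $h_i^{1-p}\le cM^p\int_{t_i}^{t_{i+1}}\ell_n^{-p}dt$ and $M=e^{2Rn/k}$. Hence, for any $\eta>0$, taking first $k$ and then $n$ large gives

$$\sum_ih_i^{1-p}\le e^{n(\Lambda_k+\eta)},\qquad\sum_{\rm bad}h_i^{1-p}\le e^{n(\Lambda_k+\eta-\delta\Lambda/2)},\tag{3.8}$$

uniformly on $\mathcal X$. Hölder's inequality then gives

$$\sum_ih_i^{1-p'}\le5e^{n(\Lambda_k+\eta)p'_+/p}\qquad(p'\le p).\tag{3.9}$$

## IV. Comparison of nearby lines

**Contraction.** Let $\sigma,\tilde\sigma\in\mathcal X$ be at distance $d=\sup|\tilde\sigma-\sigma|\le d_1$, where $d_1$ is small depending on $n$. By interpolation they are $C^1$-close, so $\tilde\sigma$ satisfies (3.1) with $2\epsilon$ on the intervals of $\sigma$. Cut $\tilde\sigma$ at the nodes of $\sigma$. Its pieces $\tilde\sigma_i$ have derivatives at most $2\epsilon/M$, and $w=\tilde\sigma_i-\sigma_i$ satisfies

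$$|w|\le L^nd,\qquad\|w\|_{C^j}\le c_nd^{1-j/k},\qquad|w^{(k)}|\le3\epsilon/M .$$

Since $w=Dg^n(\tilde\sigma-\sigma)+O(c_nd^2)$ and $\det Dg^n=1$,

$$|w\wedge\sigma_i'|\le\epsilon h_id+c_nd^2 .$$

On a good piece, (3.7) shows that the component of $w$ normal to $\sigma_i$ is at most $L^{-m}d+c_nd^2$.

We remove the tangential component by changing the parameter. Mollify $\sigma_i'/|\sigma_i'|^2$ to obtain a field $\mathbf T$ with $\|\mathbf T\|_{C^k}\le c_n$ and error at most $L^{-2n}/|\sigma_i'|$. Set

$$\xi=-\mathbf T\cdot w,\qquad\tau_i(u)=u+\xi(u),\qquad\hat\sigma_i=\tilde\sigma_i\circ\tau_i .$$

Then $\hat\sigma_i-\sigma_i=w+\xi\sigma_i'+O(c_nd^{3/2})$. As $d\to0$, all derivatives of $\xi$ of order below $k$ tend uniformly to zero, while $|\tilde\sigma_i'||\xi^{(k)}|\le2|w^{(k)}|+o(1)$. Hence $\hat\sigma_i\in\mathcal X$.

On bad pieces we take $\tau_i(u)=u$. Writing $d^{(i)}=\sup|\hat\sigma_i-\sigma_i|$, we have shown that

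$$d^{(i)}\le3L^{-m}d\ \ (\text{good}),\qquad d^{(i)}\le L^nd\ \ (\text{bad}),\qquad\|\xi\|_{C^2}\le c_nd^{1/2}.\tag{4.1}$$

**Equations for line integrals.** Let $\rho$ be a weight supported in $[-1,1]$. Denote its $\frac12$-Hölder and Lipschitz norms by $\|\rho\|_{1/2}$ and $\|\rho\|_1$. For $z$ in a bounded complex set, put

$$\rho_i(u)=\rho(t_i+h_iu)\bar\chi_i(u),\qquad\hat\rho_i=(\rho_i\circ\tau_i)(\tau_i')^{1-z}.$$

Then $\|\rho_i\|_1\le c\|\rho\|_1$. The difference $\hat\rho_i-\rho_i$ has supremum at most $c_nd^{1/2}\|\rho\|_1$ and Lipschitz constant at most $c_n\|\rho\|_1$. Therefore

$$\|\hat\rho_i-\rho_i\|_{1/2}\le c_nd^{1/4}\|\rho\|_1.\tag{4.2}$$

Consider a quantity $\Psi(\sigma,\rho)$, linear in $\rho$, and its difference quotient

$$Y(\sigma,\tilde\sigma,\rho)=d^{-\beta}[\Psi(\tilde\sigma,\rho)-\Psi(\sigma,\rho)],\qquad0<\beta\le\min\Big\{\frac14,\frac p2,\frac{\delta\Lambda}{4R}\Big\}.$$

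We use the norms $\|\Psi\|=\sup|\Psi|/\|\rho\|_{1/2}$ and $\|Y\|=\sup|Y|/\|\rho\|_1$. Suppose that, for some $a>0$,

$$\Psi(\sigma,\rho)=a\sum_ih_i^{1-z}\Psi(\sigma_i,\rho_i)+H,\tag{4.3}$$

$$\Psi(\tilde\sigma_i,\rho_i)=\Psi(\hat\sigma_i,\hat\rho_i)+H_i.\tag{4.4}$$

Suppose also that (4.3) holds for $\tilde\sigma$, cut at the nodes of $\sigma$, with a remainder $\tilde H$. Subtracting gives, for $d\le d_1$,

$$Y=a\sum_ih_i^{1-z}\Big[\Big(\frac{d^{(i)}}d\Big)^\beta Y(\sigma_i,\hat\sigma_i,\rho_i)+\frac{\Psi(\hat\sigma_i,\hat\rho_i-\rho_i)+H_i}{d^\beta}\Big]+\frac{\tilde H-H}{d^\beta}.\tag{4.5}$$

Terms in $Y$ with $d^{(i)}=0$ are omitted. For $d>d_1$ we use the definition of $Y$ as its equation. In both cases the terms in $\Psi$ are bounded by $c_*\|\Psi\|\|\rho\|_1$, by (4.2), with $c_*$ depending on $n$ and $d_1$.

We also rewrite (4.3). Split $\rho_i=\rho(t_i)\bar\chi_i+\rho_i^\flat$, so that $\|\rho_i^\flat\|_{1/2}\le ch_i^{1/2}\|\rho\|_{1/2}$. The curves are precompact in the uniform distance, and the rescaled hats are precompact in $\|\cdot\|_{1/2}$. Let $\pi$ assign to each a member of a finite $d_0$-net, and let $d_\pi\le d_0$ be the distance from $\sigma_i$ to $\pi\sigma_i$. Then

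$$\begin{aligned}\Psi=H+a\sum_ih_i^{1-z}\Big\{&\Psi(\sigma_i,\rho_i^\flat)+\rho(t_i)\big[\Psi(\pi\sigma_i,\pi\bar\chi_i)\\&+\Psi(\pi\sigma_i,\bar\chi_i-\pi\bar\chi_i)+d_\pi^\beta\,Y(\pi\sigma_i,\sigma_i,\bar\chi_i)\big]\Big\}.\end{aligned}\tag{4.6}$$

Put $\theta=\beta\delta R/4$ and take $\eta\le\theta$. For $\operatorname{Re}z=p$, the terms in $Y$ in (4.5) define an operator of norm at most

$$ca\Big[L^{\beta n}\sum_{\rm bad}h_i^{1-p}+L^{-\beta m}\sum_ih_i^{1-p}\Big].$$

The terms in $\rho_i^\flat$ in (4.6) define an operator of norm at most $ca\sum h_i^{3/2-p}$. By (3.8) and (3.9), both norms are at most

$$a\,e^{n(\Lambda_k-2\theta)}.\tag{4.7}$$

For other $z$ this bound is multiplied by at most $L^{2n(\operatorname{Re}z-p)_+}$. The essential point is that $\theta$ does not depend on $k$.

**Line averages and area averages.** The functionals $\Psi_j(\sigma,\rho)=\int\rho\,|(g^j\sigma)'|^pdt$ obey (4.3) and (4.4) exactly, with $a=1$ and $z=p$, when $\Psi_{j+n}$ stands on the left of (4.3). Their quotients $Y_j$ are bounded, because $\beta\le\min\{1/4,p/2\}$. Thus

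$$\|Y_{j+n}\|\le e^{n(\Lambda_k-2\theta)}\|Y_j\|+c_n(W_j+W_{j+n}).$$

Take $\Lambda'\in(\Lambda_k-\theta,\Lambda_k)$. The sequence $W_je^{-j\Lambda'}$ is unbounded, so infinitely many of its terms exceed all earlier ones. At such $j$, iterating the last inequality gives $\|Y_j\|\le c_nW_j$.

Fix a Lipschitz weight $\rho_0$, positive on $(-1,1)$, with integral one. Covering $[-2,2]$ by rescaled subarcs shows that $\Psi_j(\sigma,\rho_0)\ge W_j/c$ for some $\sigma$. By the bound on $Y_j$, at least half of this value survives under all translations of $\sigma$ up to a length independent of $j$. Integrating over translations gives $\int\|Dg^j\|^pd\mathbf x\ge W_j/c_n$. So $\Lambda\ge\Lambda'$, and therefore

$$\Lambda_k=\Lambda.\tag{4.8}$$

## V. Structure functions

Now take $p=\zeta$ and $a=e^{-qbn}$. Put

$$\kappa=(q-\zeta)/\bar q,\qquad\alpha_1=\alpha\min\{q,1\}.$$

We choose the parameters in the following order. First take $\beta$ as in Sec. IV and at most $\alpha_1\kappa/8q$. Then take $0<\kappa_1\le\min\{\kappa/4,\zeta/2,\theta/2R\}$ and $\eta=\min\{\theta,qb\kappa_1/2\zeta\}$. Finally take $k$ and $n$ large.

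By (4.8), $\Lambda_k=qb$. The two norms in (4.7) are therefore at most $e^{-n\theta}$ throughout $\operatorname{Re}z\le\zeta+\kappa_1$.

We apply Sec. IV to

$$E_z(\sigma,\rho)=\int_0^1\frac{ds}{s^{1+z}}\int\rho(t)\,\Delta_\sigma(t,s)\,dt,\qquad\Delta_\sigma=|C(\sigma(t+s))-C(\sigma(t))|^q .$$

**A first bound.** Let $p_-=\zeta-\kappa_1$ and

$$Q(s_0)=\sup_{\sigma\in\mathcal X}\int_{s_0}^1\frac{ds}{s^{1+p_-}}\int_{-1}^1\Delta_\sigma\,dt .$$

By (2.3), $\Delta_\sigma\le2^qa\Delta_{g^n\sigma}+c_ns^q$. Insert the hat functions. Increments with $s\ge h_i$ contribute at most $c_n$, and the others become increments $s/h_i\ge s_0$ along $\sigma_i$. Thus

$$Q(s_0)\le2^qa\Big(\sup_\sigma\sum_ih_i^{1-p_-}\Big)Q(s_0)+c_n .$$

By (3.9), the coefficient is below $1/2$ for large $n$. Letting $s_0\to0$ gives

$$Q(0)<\infty.\tag{5.1}$$

Hence $E_z$ converges for $\operatorname{Re}z\le p_-$.

**The remainders.** Equation (4.3) holds for $E_z$ with

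$$H=\int_0^1\frac{ds}{s^{1+z}}\int\rho\,(\Delta_\sigma-a\Delta_{g^n\sigma})\,dt+a\sum_i\int_{h_i}^1\frac{ds}{s^{1+z}}\int\chi_i\rho\,\Delta_{g^n\sigma}\,dt .$$

The second term is entire in $z$ and changes by at most $c_nd^{\alpha_1}\|\rho\|_\infty$ when $\sigma$ is replaced by $\tilde\sigma$. For the first term, (2.3) gives

$$|\Delta_\sigma-a\Delta_{g^n\sigma}|\le s^\kappa\Delta_\sigma+c_ns^{\zeta+\kappa}.$$

For $q\le1$ this is subadditivity of the $q$th power. For $q>1$ it follows from Young's inequality with parameter $s^\kappa$.

By (5.1), the first term is therefore absolutely and uniformly convergent up to $\operatorname{Re}z=\zeta+\kappa/2$. For $\operatorname{Re}z\le\zeta+\kappa/4$, split it at $s=s_1$. Its change is at most

$$c_n\big(s_1^{\kappa/4}+d^{\alpha_1}s_1^{-q}\big)\|\rho\|_\infty .$$

The choice $s_1=d^{\alpha_1/2q}$ gives $|\tilde H-H|\le c_nd^\beta\|\rho\|_\infty$.

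For (4.4), change both endpoints of the increment by $\tau_i$. The kernel becomes

$$\frac{\tau_i'(t)\tau_i'(t+s)}{[\tau_i(t+s)-\tau_i(t)]^{1+z}}=\frac{\tau_i'(t)^{1-z}}{s^{1+z}}\big[1+O(s\|\xi\|_{C^2})\big],$$

and the upper limit of $s$ moves by $O(\|\xi\|_\infty)$. By (4.1) and (5.1), $H_i$ is analytic for $\operatorname{Re}z<p_-+1$ and is at most $c_nd^{1/2}\|\rho\|_\infty$.

All remainders in (4.5) and (4.6) are thus analytic and uniformly bounded on any rectangle

$$-1<\operatorname{Re}z<\zeta+\kappa_1,\qquad|\operatorname{Im}z|<\Omega .$$

**Meromorphic continuation.** Regard $\Psi$ and $Y$ as independent unknowns, linear in $\rho$ and of finite norm. They form a Banach space with norm $\max\{\|\Psi\|,\|Y\|/4c_*\}$. No continuity in the curves is required, so the choices of nodes and reparametrizations need no regularity. The equations for $\Xi=(\Psi,Y)$ read

$$\Xi=\mathcal J_z\Pi\,\Xi+\mathcal N_z\Xi+\mathcal H_z.\tag{5.2}$$

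Here $\Pi\Xi$ is the finite list of values of $\Psi$ on the net, $\mathcal J_z\Pi\Xi$ collects the terms $\Psi(\pi\sigma_i,\pi\bar\chi_i)$ of (4.6), and $\mathcal H_z$ collects the remainders. All coefficients are analytic in $z$.

The diagonal blocks of $\mathcal N_z$ have norms at most $e^{-n\theta}+c_nd_0$. The block from $\Psi$ to $Y$ has norm at most $c_*$, and the block from $Y$ to $\Psi$ has norm at most $c_nd_0^\beta$. Choosing $d_0$ small gives $\|\mathcal N_z\|\le1/2$ on the rectangle.

Equation (5.2) now reduces to a finite system:

$$(1-\mathcal M_z)\,\Pi\Xi=\Pi(1-\mathcal N_z)^{-1}\mathcal H_z,\qquad\mathcal M_z=\Pi(1-\mathcal N_z)^{-1}\mathcal J_z.\tag{5.3}$$

For $\operatorname{Re}z<0$ we have $\|\mathcal J_z\Pi\|\le ca<1/4$. There (5.2) has a unique solution, and $\det(1-\mathcal M_z)\ne0$. That solution is $E_z$ with its difference quotient, which is bounded because $\beta\le\alpha_1$. Cramer's rule therefore continues $E_z$ meromorphically to the rectangle. The determinant does not depend on the source.

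Average $E_z(\sigma,\rho_0)$ over the segments $\sigma(t)=\mathbf x+\epsilon t\mathbf e$. This is legitimate for the continuation too, since continuity in $(\mathbf x,\mathbf e)$ persists by the identity theorem. The average is $\epsilon^z\int_0^\epsilon S_q(r)r^{-1-z}dr$. As $\Omega$ is arbitrary,

$$\hat S(z)=\int_0^1S_q(r)\,r^{-1-z}\,dr$$

is meromorphic for $\operatorname{Re}z<\zeta+\kappa_1$. The integral converges for all $\operatorname{Re}z<\zeta$, because (5.1) holds with $\kappa_1$ as small as we please.

**Inversion.** Let $f(\tau)=e^{\zeta\tau}S_q(e^{-\tau})$ for $\tau\ge0$, and $f=0$ for $\tau<0$. Its Laplace transform is $\hat f(u)=\hat S(\zeta-u)$. By (2.4), the values of $f$ at nonnegative points a bounded distance apart are comparable.

Suppose first that $\hat f$ is regular at $0$. Landau's theorem states that the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point [15]. The integral therefore converges at some negative $u$, and comparability shows that $f$ decays exponentially.

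Otherwise $\hat f$ has a pole of some order $\nu+1$ at $0$. Since $|\hat f(u)|\le\hat f(\operatorname{Re}u)$, its other poles $i\omega$ on the imaginary axis have no higher order. Let $\nu!\,A_\omega$ be the coefficient of $(u-i\omega)^{-\nu-1}$, so that $A_0>0$.

Take a Schwartz function $\phi\ge0$ of integral one whose Fourier transform $\tilde\phi$ has compact support. Only finitely many of the poles lie in that support. Subtract their principal parts, write $(fe^{-x\tau})*\phi$ as a Fourier integral, and let $x\downarrow0$. Monotone convergence and the Riemann–Lebesgue lemma give

$$(f*\phi)(\tau)=\tau^\nu\Big[\sum_\omega A_\omega\tilde\phi(\omega)e^{i\omega\tau}+o(1)\Big].\tag{5.4}$$

This is the usual Wiener–Ikehara step [15].

Comparability now yields $f\le c(1+\tau)^\nu$. Inserting this bound in (2.5) gives

$$|f(\tau+x)-f(\tau)|\le c\,|x|^{\zeta/2\bar q}\,\tau^\nu\qquad(\tau\ge1,\ |x|\le1/2).$$

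So, as $\phi$ is rescaled toward a delta function, $\limsup_{\tau\to\infty}\tau^{-\nu}|f-f*\phi|$ tends to zero.

The supremum of the modulus of a trigonometric polynomial equals its upper limit at $+\infty$. The polynomials in (5.4) therefore converge uniformly to an almost periodic function $A$, with mean $A_0$, and $f=\tau^\nu[A+o(1)]$.

Finally, $A$ exceeds $A_0/2$ somewhere in every interval of a certain fixed length. Comparability gives $\liminf_{\tau\to\infty}A>0$, and almost periodicity gives $\inf A>0$. We have proved the following.

**Theorem 1.** *Consider any flow and Lipschitz source as in Sec. II, and any $q,b>0$ with $\Lambda(q)>qb$. Let $\Lambda(\zeta_q)=qb$. Exactly one of the following holds as $r\to0$.*

*(i) There are an integer $\nu\ge0$ and a continuous almost periodic function $A$, with $\inf A>0$, such that*

$$S_q(r)=r^{\zeta_q}(\ln1/r)^\nu\big[A(\ln1/r)+o(1)\big].$$

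*(ii) $S_q(r)=O(r^{\zeta_q+\kappa'})$ for some $\kappa'>0$.*

*In case (i), $\nu$ is bounded independently of the source, and the frequencies of $A$ lie in a discrete set that is independent of the source.*

The last statement holds because the poles come from the determinant in (5.3).

## VI. Degenerate sources

Call a source *degenerate* at order $q$ if (ii) holds. Degenerate sources form a linear subspace, which contains the constants. To show that it is a proper subspace, let

$$\psi=(\cos2\pi x,\ \sin2\pi x,\ \cos2\pi y,\ \sin2\pi y),$$

and let $\mathbf C_b$ be the vector of the four corresponding fields. The difference $|\psi(\mathbf x)-\psi(\mathbf x')|$ is comparable to distance on the torus.

Fix $q$. We claim that all four components are degenerate for at most countably many $b<\Lambda(q)/q$. Suppose otherwise. Then there are $\kappa'>0$ and distinct rates $b_j\to b_0\in(0,\Lambda(q)/q)$ such that

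$$\big\langle|\mathbf C_{b_j}(\mathbf x+r\mathbf e)-\mathbf C_{b_j}(\mathbf x)|^q\big\rangle=O(r^{\zeta_0+\kappa'}),\qquad\Lambda(\zeta_0)=qb_0.\tag{6.1}$$

Choose in turn $p$, $b_+$ and $\chi$ with

$$\zeta_0<p<\min\{q,\zeta_0+\kappa'\},\qquad qb_0<qb_+<\Lambda(p),\qquad b_+<\chi<qb_+/p .$$

We may assume that every $b_j<b_+$.

**Absence of cancellation.** Given $\Gamma$, consider the measurable functions $\varphi:\mathbb R\to\mathbb R^4$ that are $\Gamma$-Lipschitz on $[0,\infty)$ and satisfy

$$|\varphi(s)|\le\Gamma\min\{1,e^{\chi s}\},\qquad|\varphi(0)|\ge1/\Gamma .$$

There are $J$ and $c$, depending on $\Gamma$, such that all of them satisfy

$$\sum_{j\le J}\Big|\int\varphi(s)e^{-b_js}ds\Big|^q\ge1/c.\tag{6.2}$$

If not, a weak limit would give a function of the same class whose two-sided Laplace transform vanishes at every $b_j$. That transform is analytic for $0<\operatorname{Re}b<\chi$, so it would vanish identically. This contradicts $\varphi\ne0$.

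**Pairs that separate.** Use the local scale of Sec. III at a fixed time $N$. Take $k$ and $N$ so large that (3.2) holds and $2M<e^{\chi N}$, where $M=L^{2N/k}$.

Start from $\sigma_0(u)=\mathbf x+\epsilon u\mathbf e$. Let $h_n$ be $1/M$ times the scale $\ell_N(0)$ of $\sigma_n$, and set $\sigma_{n+1}(u)=g^N\sigma_n(h_nu)$. All these curves belong to $\mathcal X$. With $\lambda_0=1$ and $\lambda_{n+1}=h_n\lambda_n$, we have

$$\sigma_n(u)=g^{nN}\sigma_0(\lambda_nu),\qquad|Dg^{nN}\mathbf e|\le1/\lambda_n,\qquad\lambda_{n+1}\le\lambda_n/2 .$$

Call $n\ge1$ a *record* if $\lambda_ne^{\chi Nn}\le\lambda_ie^{\chi Ni}$ for all $i<n$. These are hyperbolic times in the sense of Pliss and Alves [16].

At a record, $h_{n-1}\le e^{-\chi N}$, so the scale $\ell_N(0)$ of $\sigma_{n-1}$ is below $1/2$. The argument leading to (3.3) then supplies a time $t_*\in[(n-1)N,nN]$ and a parameter interval of $\sigma_0$ of length $\lambda_n/2$ inside $[-M\lambda_n,M\lambda_n]$. On this interval the tangent at time $t_*$ stays close to a fixed vector. Points $t,t'$ in its first and last thirds are separated at time $t_*$ by a distance between $\epsilon/12M$ and $\epsilon$.

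At each earlier time $iN$, with $i<n$, their separation is at most $2\epsilon M\lambda_n/\lambda_i\le2\epsilon Me^{-\chi N(n-i)}$. Consequently

$$\varphi(s)=\psi(X_{t_*+s}\sigma_0(t))-\psi(X_{t_*+s}\sigma_0(t')),$$

extended by zero for $s<-t_*$, belongs to the class above. The constant $\Gamma$ is independent of $n$, $\mathbf x$ and $\mathbf e$. By (2.2) and (6.2),

$$\Sigma(t,t'):=\sum_{j\le J}|\mathbf C_{b_j}(\sigma_0(t))-\mathbf C_{b_j}(\sigma_0(t'))|^q\ge e^{-qb_+Nn}/c$$

on a set of pairs of measure $(\lambda_n/6)^2$. Hence, at every record,

$$e^{-qb_+Nn}\lambda_n^{-p}\le c\,\lambda_n^{-p-2}\iint_{|t|,|t'|\le M\lambda_n}\Sigma\,dt\,dt' .$$

For a general $n$, let $n_*$ be the last record up to $n$, or $0$ if there is none. Then $\lambda_n^{-p}\le\lambda_{n_*}^{-p}e^{p\chi N(n-n_*)}$. Since $p\chi<qb_+$, the sum over all $n$ is controlled by the sum over records. Using also the geometric decrease of $\lambda_n$, we obtain

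$$\sum_ne^{-qb_+Nn}|Dg^{nN}\mathbf e|^p\le c+c\iint_{[-1,1]^2}\frac{\Sigma(t,t')\,dt\,dt'}{(|t|+|t'|)^{p+2}}.$$

By (6.1), the right side has finite average over $\mathbf x$ and $\mathbf e$. Thus $\Lambda(p)\le qb_+$. This contradicts the choice of $b_+$ and proves the claim.

Now remove the exceptional rates for all rational $q$. For any remaining $b$, any source $S$ and any rational $q$ in the filamental range, the vectors $\mathbf c\in\mathbb R^4$ that make $S+\mathbf c\cdot\psi$ degenerate lie in a proper affine subspace.

Irrational orders add no exceptions. Indeed, $S_{q'}\le cS_q$ for $q'>q$ and $\zeta_q$ is continuous, so degeneracy at $q$ implies degeneracy at all slightly larger orders. This gives our second result.

**Theorem 2.** *For each flow there is a countable set of decay rates outside which the following holds. For every Lipschitz source $S$ and almost every $\mathbf c\in\mathbb R^4$, the source $S+\mathbf c\cdot\psi$ satisfies alternative (i) of Theorem 1 simultaneously for all $q$ with $\Lambda(q)>qb$.*

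## VII. Summary and discussion

We have replaced the scaling prediction of [1], on its anomalous branch, by an asymptotic formula with a controlled prefactor. The formula holds in every smooth time-periodic incompressible flow on the two-torus, including flows with islands, tangencies and several chaotic regions. Theorem 1 allows no intermediate behavior: a source that does not follow (1.2) must lose a whole power of $r$. For $q=1$, $\Lambda(1)$ is the topological entropy [10], so the result applies whenever the decay rate is below that entropy.

The prefactor matters for measurements. In case (i),

$$\limsup_{r\to0}\Big|\frac{\ln[S_q(Kr)/S_q(r)]}{\ln K}-\zeta_q\Big|\le\frac{\ln(\sup A/\inf A)}{\ln K}\qquad(K>1).$$

A slope measured over a window of fixed ratio $K$ is thus asymptotically accurate to order $1/\ln K$. The existence of an exponent alone gives no such guarantee.

The function $A$ is constant exactly when $\hat S$ has no nonreal pole of order $\nu+1$ on the line $\operatorname{Re}z=\zeta_q$. Our proof of Theorem 1 applies to any smooth area-preserving torus map with a pulsed source, and in that setting the modulation does occur. For a linear hyperbolic map with exponent $\lambda>b$ and a single cosine mode,

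$$S_2(r)=\sum_ne^{-2bn}\big[1-J_0(2\pi|\mathbf k_n|r)\big],$$

where $\mathbf k_n$ are the advected wavevectors. Its Mellin transform has poles at $(2b+2\pi ij)/\lambda$ for all integers $j$.

Some questions remain open. We do not know whether $\nu>0$ can occur in an incompressible flow, and we have not computed $A$ for the shear flow of [1]. Theorem 2 does not decide the alternative for a prescribed source, and its countable exceptional set may be unnecessary. The critical case $\Lambda(q)=qb$, molecular diffusion and open flows are not treated. The contraction in Sec. IV uses area preservation in two dimensions, so three-dimensional flows would need a further idea.
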